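\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}
\title{A moment criterion for smooth parameter dependence of statistics in dissipative two-dimensional chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density gradient $g$, the logarithmic derivative of the SRB density along unstable manifolds, can be computed from a single trajectory. Simulations by \'Sliwiak, Chandramoorthy and Wang suggest that long-time averages are differentiable in the parameters when $g$ is integrable. We prove a criterion of this kind for all dissipative $C^3$ surface diffeomorphisms. Let $\ell$ be the largest rate of stretching and $\beta$ the smallest rate of area contraction on the support of an ergodic SRB measure. If $|g|$ has a finite moment of some order $p>1/2+2\ell/\beta$, then the support is a uniformly hyperbolic attractor. Hence $g$ is bounded, and statistics are infinitely differentiable in every smooth family through the map. For $\beta>4\ell$, this proves that integrability of $g$ is sufficient, and the required order tends to $1/2$ as $\beta/\ell$ grows. We also deduce that $g$ is integrable for no SRB measure of a strongly dissipative H\'enon map.
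\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
Design, control and data assimilation in chaotic systems require derivatives of long-time averages with respect to parameters. The existence of such derivatives is known as \emph{linear response}. Ruelle \cite{ruelle} established it for uniformly hyperbolic attractors, where derivatives of all orders exist \cite{ruelle,gl} and the first one can be computed along trajectories \cite{cw,sw-s3}. For a given model, however, uniform hyperbolicity is hard to verify, because it constrains every orbit of the attractor, including those that a simulation never samples.

Beyond this class, the answer depends on the system. Linear response holds for certain partially hyperbolic maps \cite{dolgopyat} and for expanding maps with a cusp \cite{bg}. It fails for many unimodal families \cite{baladi} and for some partially hyperbolic maps \cite{zhang}. A heuristic analysis of the effect of stable--unstable tangencies is given in \cite{ruelle-tangencies}.

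\'Sliwiak, Chandramoorthy and Wang \cite{scw} proposed a test that needs only a typical trajectory. They sampled the \emph{density gradient} $g$ of the Sinai--Ruelle--Bowen (SRB) measure $\rho$ for an interval map and for the Lorenz '63 system, and found differentiable statistics in the cases where $g\in L^1(\rho)$; see also \cite{sw-physical}. Their explanation is that $g$ appears when Ruelle's formula is integrated by parts. That explanation is not a proof: integrability of $g$ gives no evident decay of correlations, and no evident control of the perturbed maps. To our knowledge, the implication has not been proved for any general class of diffeomorphisms.

Our main result is that, for a dissipative surface diffeomorphism,
\begin{equation}\label{eq:main}
\int |g|^p\,d\rho<\infty\quad\text{for some}\quad p>p_*:=\frac12+\frac{2\ell}{\beta}
\end{equation}
holds if and only if the support of $\rho$ is a uniformly hyperbolic attractor. Here $\ell$ and $\beta$ are the rates of stretching and area contraction defined in Eq.~\ref{eq:rates}. We assume no mixing rate, dominated splitting, trapping region or genericity. When $\beta>4\ell$, the sufficiency claim of \cite{scw} thus becomes a theorem, with a weaker hypothesis ($p<1$ is allowed) and a stronger conclusion (response of all orders, to all smooth perturbations). For weaker dissipation, a higher moment gives the same conclusion.

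The closest rigorous results are hyperbolicity criteria whose hypotheses concern every point of an invariant set. Pujals and Sambarino \cite{ps} start from a dominated splitting. Pujals and Rodriguez Hertz \cite{prh} characterize domination by the absence of critical points, a theory revisited in \cite{cp}. Bedford and Dujardin \cite{bd} use uniform geometric regularity of the invariant manifolds of complex H\'enon maps. Condition \eqref{eq:main}, in contrast, is a single integral and allows $g$ a priori to be unbounded. Our proof borrows the measure-based parameterization of unstable curves used in \cite{sw-s3}, the classical Euler characteristic count for disjoint arcs on a surface, and the idea of Hu and Young \cite{hy} that a neutral orbit obstructs finiteness of an SRB measure.

The paper is arranged as follows. Section~\ref{sec:henon} introduces the setting and evaluates $\ell$ and $\beta$ for the H\'enon map. Section~\ref{sec:gradient} defines $g$ and states the criterion, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:consequences} applies it and examines its limits, and Section~\ref{sec:conclusions} lists what remains open.

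\section{H\'enon map as an example of dissipative two-dimensional chaos}\label{sec:henon}
Let $M$ be a closed connected smooth Riemannian surface, and let $\varphi$ be a $C^3$ diffeomorphism of $M$ or of an open subset of $M$. The second option covers the plane and the cylinder. By an \emph{SRB measure} we mean an ergodic invariant probability $\rho$ with compact support $\Lambda$, a positive Lyapunov exponent, and absolutely continuous conditional measures on unstable manifolds. Set
\begin{equation}\label{eq:rates}
\ell=\lim_{n\to\infty}\frac1n\log\max_\Lambda\|D\varphi^n\|,\qquad
\beta=-\lim_{n\to\infty}\frac1n\log\max_\Lambda|\det D\varphi^n|.
\end{equation}
The limits exist by subadditivity, and $\ell>0$. We call $\varphi$ \emph{dissipative on} $\Lambda$ if $\beta>0$. The second exponent of $\rho$ is then negative, so the unstable manifolds are curves.

Both rates can often be bounded without knowing $\Lambda$. Consider the H\'enon map
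\begin{equation}\label{eq:henon}
\varphi(x,y)=(1-ax^2+y,\;bx),\qquad a>0,\quad 0<|b|<1,
\end{equation}
for which $\beta=\log(1/|b|)$. The following estimate is essentially due to Leonov \cite{leonov}:
\begin{equation}\label{eq:leonov}
e^{\ell}\le R+\sqrt{R^2+|b|},\qquad R=\tfrac12\Big(1-b+\sqrt{(1-b)^2+4a}\Big).
\end{equation}
To derive it, divide the coordinate $y$ by $\sqrt{|b|}$, so that $\|D\varphi\|=a|x|+\sqrt{a^2x^2+|b|}$. Let $\nu$ be an invariant probability on $\Lambda$, and put $s^2=\int x^2d\nu$. Invariance gives
\[
as^2=1-(1-b)\int x\,d\nu\le1+(1-b)s,
\]
so $as\le R$. Eq.~\ref{eq:leonov} now follows from Jensen's inequality and the bound $\ell\le\sup_\nu\int\log\|D\varphi\|\,d\nu$.

If $a\le2$ and $|b|\le1/300$, then $e^\ell<4.01$. Since $4.01^4<300$, we get $p_*<1$. At the classical values $a=1.4$, $b=0.3$, we get $e^\ell<3.3<e^\beta$, and so $p_*<5/2$.

\section{Density gradient function in two-dimensional chaos}\label{sec:gradient}
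\subsection{Moments of the density gradient as a test of hyperbolicity}
Let $\xi$ be arclength on an unstable manifold and $q$ its unit tangent. Write
\[
\alpha_n=\|D\varphi^nq\|,\qquad \Delta_n=|\det D\varphi^n|,\qquad \alpha=\alpha_1,\qquad\Delta=\Delta_1 .
\]
On almost every unstable manifold, the conditional density $\rho^u$ is determined up to a constant factor by \cite{ly}
\begin{equation}\label{eq:density}
\frac{\rho^u(x)}{\rho^u(y)}=\prod_{k\ge1}\frac{\alpha(\varphi^{-k}y)}{\alpha(\varphi^{-k}x)} .
\end{equation}
With orientations carried along the orbit, the density gradient is
\begin{equation}\label{eq:g}
g=\partial_\xi\log\rho^u=-\sum_{k\ge1}\|D\varphi^{-k}q\|\;(\partial_\xi\log\alpha)\circ\varphi^{-k}.
\end{equation}
The series converges uniformly on compact arcs, since their backward images shrink exponentially and have subexponentially growing curvature. Thus $\rho^u$ is positive and $C^1$. The partial sums are the values produced by the recursion of \cite{scw}, and $|g|$ does not depend on the orientation.

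\begin{theorem}\label{thm:main}
Let $\rho$ be an SRB measure of a $C^3$ surface diffeomorphism that is dissipative on $\Lambda=\operatorname{supp}\rho$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\int|g|^p\,d\rho<\infty$ for some $p>\frac12+\frac{2\ell}{\beta}$.
\item[(ii)] $\Lambda$ is a transitive uniformly hyperbolic attractor.
\item[(iii)] $g\in L^\infty(\rho)$.
\end{enumerate}
\end{theorem}

A transitive hyperbolic attractor persists under perturbation, and its unique SRB measure describes almost every nearby orbit. In a $C^\infty$ family, the SRB averages of $C^\infty$ observables are $C^\infty$ in the parameter \cite{ruelle,gl}. (If the attractor is not mixing, one applies this to an iterate.) We therefore obtain the following statement.

\begin{corollary}\label{cor:response}
Let $\varphi_\gamma$ be a $C^\infty$ family of surface diffeomorphisms. Suppose that $\varphi_0$ and $\rho$ satisfy the assumptions of Theorem~\ref{thm:main} and condition (i). Then $\Lambda$ has a neighborhood $V$ such that, for small $|\gamma|$ and every $C^\infty$ observable $J$, Lebesgue-almost every point of $V$ has the same long-time average $\langle J\rangle_\gamma$, and $\gamma\mapsto\langle J\rangle_\gamma$ is $C^\infty$. In particular, $g\in L^1(\rho)$ suffices if $\beta>4\ell$, and $g\in L^2(\rho)$ suffices if $\beta>4\ell/3$.
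\end{corollary}

On a hyperbolic attractor, unstable manifolds have bounded curvature and contract uniformly in the past. Hence (ii) implies (iii) by Eq.~\ref{eq:g}. Clearly (iii) implies (i). From here to the end of Section~\ref{sec:proof}, we assume (i) and prove (ii).

\subsection{Typical unstable curves}\label{sec:typical}
We use the following standard results of Pesin theory \cite{bp,ly,katok}.
\begin{itemize}
\item[(P1)] For $\rho$-almost every $x$, the global unstable manifold $W(x)$, or \emph{leaf}, is an injectively immersed $C^2$ line. Two leaves are equal or disjoint. There is $\lambda>0$ such that $\|D\varphi^{-j}q\|\le Ce^{-\lambda j}$ for $j\geq0$ on each compact arc of a leaf, with $C$ depending on the arc.
\item[(P2)] There is a measurable partition $\zeta$ into subsets of leaves such that the conditional measures of $\rho$ for every $\varphi^k\zeta$ are proportional to $\rho^u d\xi$. For almost every $x$, each compact arc of $W(x)$ lies in $(\varphi^k\zeta)(x)$ for some $k$.
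\item[(P3)] There is a periodic saddle orbit whose stable manifold meets the local unstable manifolds of a set of points of positive $\rho$-measure.
\item[(P4)] An ergodic measure with only negative exponents is carried by an attracting periodic orbit.
\end{itemize}
Almost every point has $\omega$-limit set equal to the infinite set $\Lambda$. Therefore $\Lambda$ contains no attracting periodic orbit, and by (P4),
\begin{equation}\label{eq:nosink}
\text{no ergodic measure on $\Lambda$ has two negative exponents.}
\end{equation}
For $K\in\mathbb N$, define the stretching time $\tau_K=\inf\{k\ge1:\alpha_k>K\}$.

\begin{lemma}\label{lem:typical}
For $\rho$-almost every $x$, each leaf $W=\varphi^kW(x)$, $k\in\mathbb Z$, has these properties.
\begin{itemize}
\item[(T1)] $W\subset\Lambda$. At arclength-almost every point of $W$, the $\omega$-limit set is $\Lambda$ and $\alpha_n\to\infty$.
\item[(T2)] $\sum_{n\ge0}(n+1)^{-2}|g\circ\varphi^n|^p$ is integrable on compact arcs of $W$.
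\item[(T3)] Every $\tau_K$ is integrable on compact arcs of $W$.
\end{itemize}
\end{lemma}
\begin{proof}
By (P2), a $\rho$-null set has zero length in almost every leaf, and a $\rho$-integrable function is integrable on the compact arcs of almost every leaf. This gives (T1), because $\Lambda$ is closed, and (T2), because $\rho$ is invariant.

Let $H_m$ be the set where $\|D\varphi^{-j}q\|\le me^{-\lambda j}$ for all $j\ge0$. If $\varphi^kx\in H_m$, then $\alpha_k(x)\ge e^{\lambda k}/m$. Choose $k_0$ with $e^{\lambda k_0}>mK$. On $H_m$, the function $\tau_K$ is at most the time of the $k_0$-th return to $H_m$. Kac's lemma gives $\int_{H_m}\tau_K\,d\rho\le k_0$. Each compact arc lies in some $H_m$ by (P1), so (T3) follows.
\end{proof}

We call these leaves \emph{typical}, and we call their nondegenerate compact arcs \emph{typical arcs}. By (T1) and Fatou's lemma, the length of $\varphi^nA$ tends to infinity for every typical arc $A$.

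\section{From a finite moment to uniform hyperbolicity}\label{sec:proof}
The inequality $p>p_*$ says that $\ell<(p-\frac12)\beta/2$. We can therefore fix numbers
\begin{equation}\label{eq:constants}
e^\ell<L_0<L,\qquad e^{-\beta/2}<h<r<1,\qquad\text{with}\quad Lr^{p-1/2}<1 .
\end{equation}
On $\Lambda$ we have $\|D\varphi^n\|\le CL_0^n$. There are also $\delta>0$ and $C_0\ge1$ such that
\begin{equation}\label{eq:area}
\Delta_n(x)\le C_0h^{2n}\quad\text{whenever }x,\dots,\varphi^{n-1}x\in U,
\end{equation}
where $U$ is the $3\delta$-neighborhood of $\Lambda$.

The proof compares two scales. The moment condition makes the $n$-th image of a typical arc almost straight at scale $r^n$. Area contraction narrows the regions between such images to the much smaller scale $h^n$.

Below, $C$ may depend on the finitely many arcs under discussion, but not on $n$. The constant $\theta\in(0,1)$ is increased finitely many times. Directions at nearby points are compared in normal coordinates.

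\subsection{Distortion and turning of unstable curves}
Parameterize a typical arc $A$ by a $C^2$ map $c:I\to M$ with $\|c'\|=1/\rho^u$. Put $c_n=\varphi^n\circ c$ and $u_n=\|c_n'\|$. By Eq.~\ref{eq:density}, the conditional density on $\varphi^nA$ is proportional to $1/u_n$. Hence
\begin{equation}\label{eq:G}
G_n:=|g\circ c_n|=\frac{|u_n'|}{u_n^2}.
\end{equation}

\begin{lemma}\label{lem:flat}
For every typical arc $A$ and all $n\ge0$:
\begin{enumerate}
\item[(a)] if $0\le k\le n$, $I_1\subset I$ is an interval and $c_k(I_1)$ has length at most $r^n$, then $\log u_k$ oscillates by at most $C\theta^n$ on $I_1$;
\item[(b)] $u_n\ge r^n/C$ on $I$;
\item[(c)] on each subarc of $\varphi^nA$ of length at most $r^n$, the tangent direction oscillates by at most $C\theta^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The chain rule gives $\nabla_tc'_{n+1}=D\varphi\,\nabla_tc_n'+O(u_n^2)$. Since $u_i\le CL_0^i$ and $L_0>1$,
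\[
|u_n'|\le\|\nabla_tc_n'\|\le C\sum_{i=0}^nL_0^{n-i}L_0^{2i}\le CL_0^{2n}.
\]
By Eq.~\ref{eq:G}, this means $u_nG_n^{1/2}\le CL_0^n$. Put $P=p+\frac12>1$. By (T2),
\[
\int_IG_n^{P}\,u_n\,dt\le CL_0^n\int_IG_n^p\,dt\le C(n+1)^2L_0^n\le CL^n .
\]
H\"older's inequality for the arclength measure $u_k\,dt$ now yields
\[
\int_{I_1}|(\log u_k)'|\,dt=\int_{I_1}G_k\,u_k\,dt\le(CL^k)^{1/P}r^{n(1-1/P)}\le C\big(Lr^{p-1/2}\big)^{n/P}.
\]
This is exponentially small by Eq.~\ref{eq:constants}.

(b) For large $n$, the arc $\varphi^nA$ is longer than $r^n$. Each $t\in I$ then lies in an interval $I_1$ with $\int_{I_1}u_n=r^n$, and (a) gives $u_n(t)\ge r^n/(C|I|)$. Small $n$ only affect the constant.

(c) We first show that, for each $x\in\Lambda$, some $D\varphi^m(x)$ with $m\ge1$ is not conformal. Otherwise $D\varphi$ is conformal along the forward orbit of $x$, and hence on its $\omega$-limit set. An ergodic measure on that set has two equal exponents with sum at most $-\beta$, contradicting \eqref{eq:nosink}. By compactness, there are $m_0$ and $\sigma_0>0$ such that, for each $x\in\Lambda$ and some $m\le m_0$, the singular values of $D\varphi^m(x)$ satisfy $\sigma_1^2-\sigma_2^2\ge\sigma_0$.

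Take $x$ on the given subarc, with the corresponding $m$. Let $\psi$ be a continuous determination, along the subarc, of the angle from the most stretched direction of $D\varphi^m(x)$ to $q$. Then
\[
\Big(\frac{u_{n+m}}{u_n}\Big)^2=\|D\varphi^mq\|^2=\frac{\sigma_1^2+\sigma_2^2}{2}+\frac{\sigma_1^2-\sigma_2^2}{2}\cos2\psi+O(r^n).
\]
The $m$-th image of the subarc splits into boundedly many arcs of length at most $r^{n+m}$. By (a), the left side, which is bounded, oscillates by at most $C\theta^n$. Taking $\theta\ge r$, so does $\cos2\psi$. The range of $\psi$ is an interval, so its length is at most $C\theta^{n/2}$. We replace $\theta$ by $\sqrt\theta$.
\end{proof}

Apply Lemma~\ref{lem:flat} to a slight prolongation of $A$ at both ends. The images of the added ends become long. Thus, for large $n$, every point of $\varphi^nA$ is the midpoint of a leaf arc of length $r^n$ whose direction is constant up to $C\theta^n$. We call it the \emph{flat arc} at that point.

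\begin{lemma}\label{lem:parallel}
Fix typical arcs $A,A'$ and a constant $C'$. If $x\in\varphi^nA$, $x'\in\varphi^nA'$ and $\dist(x,x')\le C'h^n$, then the tangent lines at $x$ and $x'$ form an angle of at most $C\theta^n$.
\end{lemma}
\begin{proof}
Take $\theta\ge h/r$ and $n$ large. Let $\psi\le\pi/2$ be the angle. Write the two flat arcs as graphs over its bisector, on a common interval of length comparable to $r^n$. At the center of this interval, the graphs differ by $O(h^n)$. If $\psi$ exceeds a large multiple of $\theta^n$, the derivative of their difference has constant sign and size at least $\psi/2$. The graphs then cross transversally, which (P1) forbids.
\end{proof}

\subsection{Regions between unstable curves}
The aim of this subsection is to show that the images of finitely many arcs approximate all of $\Lambda$ at the small scale $h^n$.

\begin{proposition}\label{prop:fill}
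There is a finite union $\Gamma$ of typical arcs such that $\dist(z,\varphi^n\Gamma)\le Ch^n$ for all $z\in\Lambda$ and $n\ge0$.
\end{proposition}

We begin by constructing stable curves that close off the regions between leaves. Let $\mathcal O$ be the periodic orbit of (P3). Shrink the set in (P3), keeping its measure positive, so that its local unstable manifolds contract backward with uniform constants. Almost every point $x$ of this set returns to it infinitely often and lies outside $W^s(\mathcal O)$. Pulling back the intersection points at the return times shows that $W(x)\cap W^s(\mathcal O)$ accumulates at $x$. Hence some typical arc $A_0$ has both ends on $W^s(\mathcal O)$. These ends are in $\Lambda$, so $\mathcal O\subset\Lambda$, and the negative exponent of $\mathcal O$ is below $-\beta$.

Let $\Sigma$ be a union of disjoint compact arcs of $W^s(\mathcal O)$, one around each point of $\mathcal O$, which $\varphi$ maps into its relative interior. Choose it within distance $\delta$ of $\mathcal O$. Its tangent vectors are contracted by a factor $O(h^{2n})$ in $n$ steps. After replacing $A_0$ by an iterate, both ends of $A_0$ lie in $\Sigma$.

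No arc $\varphi^kA_0$ is tangent to $\Sigma$, since a tangency would give $u_n\le Ch^{2n}$, contrary to Lemma~\ref{lem:flat}(b). Each of these arcs therefore meets $\Sigma$ in finitely many points. By moving the ends of $\Sigma$ slightly, we arrange that none of these countably many points is an end of $\Sigma$.

A \emph{bridge} is the closure of a component of $\varphi^kA_0\setminus\Sigma$, where $k\ge0$. Since $\varphi\Sigma\subset\Sigma$, the image of a bridge is a finite union of bridges. By (P1), distinct bridges can meet only at an endpoint, which they approach from opposite sides of $\Sigma$.

Cut $M$ open along $\Sigma$. The result $M'$ is a compact connected surface with boundary, in which distinct bridges are disjoint arcs with ends on $\partial M'$. Cutting $M'$ along one or more bridges, finitely many in all, divides it into \emph{pieces}. The boundary of a piece consists of \emph{long sides}, which are copies of bridges, and \emph{short sides}, which come from $\Sigma$.

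We say that a set $A'$ \emph{follows} a set $A$ if there is $C$ such that every point of $\varphi^nA'$ is within $Ch^n$ of $\varphi^nA$, for all $n\ge0$.

\begin{lemma}\label{lem:thin}
There is $\eta>0$, independent of the chosen bridges, with the following property. If a piece $Q$ is a disc of area less than $\eta$ with at most two long sides, then it has exactly two, and each follows the other.
\end{lemma}
\begin{proof}
Choose $\eta$ so that $C_0\eta$ is less than the area of every ball of radius $\delta$. Let $Q_n=\varphi^nQ$, regarded as a closed disc whose interior is embedded in $M$. Its boundary lies in $\Lambda\cup\Sigma$. If $Q_0,\dots,Q_{n-1}\subset U$, then $Q_n$ has area at most $C_0\eta h^{2n}$ by Eq.~\ref{eq:area}. Its interior then contains no ball of radius $\delta$, so $Q_n\subset U$. By induction, the area bound holds for all $n$.

Consequently, each point of $Q_n$ is within $O(h^n)$ of its boundary. The short sides of $Q_n$ have length $O(h^{2n})$ and touch the long sides. Hence each point of $Q_n$ is within $\epsilon_n:=C_1h^n$ of a long side, for some constant $C_1$. It suffices to treat large $n$.

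By Lemma~\ref{lem:parallel}, the normal lines to the long sides, at all points within $20\epsilon_n$ of a given point, agree up to $o(1)$. Average them with a partition of unity at scale $\epsilon_n$. This gives a continuous line field on $Q_n$ whose value at $w$ is within $o(1)$ of the normal at every point of a long side within $10\epsilon_n$ of $w$. A line field on a disc is orientable, so it is spanned by a continuous unit vector field $N$. Along each long side, $N$ points everywhere inward or everywhere outward. Fix a long side $\varphi^nA'$, and choose the sign of $N$ so that it points inward there.

Let $y\in\varphi^nA'$ be farther than $10\epsilon_n$ from the short sides. We claim that the geodesic from $y$ in the direction $N(y)$ reaches the boundary within length $4\epsilon_n$. Suppose not. Its point at length $2\epsilon_n$ is then within $\epsilon_n$ of a point $y'$ on a long side. The point $y'$ is at least $7\epsilon_n$ from the short sides, so this long side continues for length $7\epsilon_n$ in both directions. By Lemmas~\ref{lem:flat}(c) and \ref{lem:parallel}, that portion is almost straight and almost perpendicular to the geodesic. It therefore meets the geodesic at a length between $\epsilon_n/2$ and $7\epsilon_n/2$, a contradiction.

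The first boundary point reached lies on a long side. Up to that point, the velocity of the geodesic stays within $o(1)$ of $N$, by continuity. So $N$ points outward there, and this side is different from $\varphi^nA'$.

If there is a second long side $\varphi^nA$, then $y$ is within $4\epsilon_n$ of it. The points of $\varphi^nA'$ within $10\epsilon_n$ of a short side are also within $O(h^n)$ of it, because each short side touches both long sides. Thus $A'$ follows $A$, and the roles of $A$ and $A'$ can be exchanged.

If there is only one long side, no such $y$ exists. Then $\varphi^nA'$ lies within $10\epsilon_n$ of the only short side and has diameter $O(h^n)$. This is impossible, since it contains an almost straight arc of length $r^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
We claim that some finite union $\Gamma$ of bridges is followed by every bridge. Otherwise there are bridges $A_1,A_2,\dots$ such that no $A_j$ follows $A_1\cup\dots\cup A_{j-1}$. In particular, they are distinct. Cut $M'$ along $A_1,\dots,A_k$, with $k\ge2$. Let $s(Q)\ge1$ be the number of long sides of a piece $Q$, and let $\chi$ denote the Euler characteristic. Then
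\begin{equation}\label{eq:euler}
\sum_Q\chi(Q)=\chi(M')+k,\qquad\sum_Q\Big(\chi(Q)-\frac{s(Q)}2\Big)=\chi(M').
\end{equation}
Since $\chi(Q)\le1$, the first identity shows that there are at least $\chi(M')+k$ pieces.

Consider a disc with $s(Q)\le2$. It cannot have two long sides that are copies of one bridge, since regluing them would give all of the connected surface $M'$. By Lemma~\ref{lem:thin} and the choice of the $A_j$, its area is at least $\eta$. The number of such discs is therefore bounded independently of $k$. Each contributes at most $1/2$ to the second sum in Eq.~\ref{eq:euler}, while every other piece contributes at most $-1/2$. So the number of other pieces is bounded as well. For large $k$ this is a contradiction, and the claim holds.

Since $\varphi\Gamma$ is a finite union of bridges, it follows $\Gamma$. That is, $\varphi^{j+1}\Gamma$ lies within $Ch^j$ of $\varphi^j\Gamma$ for all $j$. Summing over $j$, the set $\varphi^m\Gamma$ lies within $Ch^n/(1-h)$ of $\varphi^n\Gamma$ for all $m\ge n$. By (T1), the union of these sets is dense in $\Lambda$.
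\end{proof}

\subsection{Extension of the unstable direction}
\begin{lemma}\label{lem:field}
There is a H\"older continuous invariant line field $F$ on $\Lambda$ that is tangent to all typical leaves. Every $C^1$ curve that passes through a point $z\in\Lambda$ transversally to $F(z)$ is crossed transversally by a typical leaf.
\end{lemma}
\begin{proof}
Given $z\in\Lambda$, choose $x_n\in\varphi^n\Gamma$ within $Ch^n$ of $z$. Apply Lemma~\ref{lem:parallel} to the arcs of $\Gamma$ and $\varphi\Gamma$. It shows that the tangent lines at $x_n$ and $x_{n+1}$ differ by at most $C\theta^n$. These lines converge to a line $F(z)$, with error $O(\theta^n)$. If $\dist(z,z')\le h^n$, the same lemma shows that $F(z)$ and $F(z')$ differ by $O(\theta^n)$. Hence $F$ is independent of the choices and H\"older continuous.

The flat arc at $x_n$ has length $r^n\gg\dist(x_n,z)$, and its direction tends to $F(z)$. For large $n$ it crosses any given $C^1$ curve through $z$ transversal to $F(z)$. Leaves cannot cross, so $F$ is tangent to all typical leaves. Their union is invariant and dense in $\Lambda$, so $F$ is invariant.
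\end{proof}

From now on, $\alpha_n=\|D\varphi^n|_F\|$ is defined on all of $\Lambda$, and $\log\alpha$ is H\"older continuous.

\begin{lemma}\label{lem:exponent}
Every ergodic measure $\nu$ on $\Lambda$ satisfies $\int\log\alpha\,d\nu\ge0$.
\end{lemma}
\begin{proof}
The exponents of $\nu$ are $\int\log\alpha\,d\nu$ and $\int\log(\Delta/\alpha)\,d\nu$. Suppose that the first is negative. By \eqref{eq:nosink} the second is nonnegative, so the first is at most $-\beta<2\log h$. Fix $\epsilon>0$ with $he^{3\epsilon}<r$. Birkhoff's theorem for $\varphi^{-1}$ gives a backward orbit $z_j=\varphi^{-j}z_0$ in $\Lambda$ such that, for all $m$,
\begin{equation}\label{eq:backward}
\prod_{j=1}^m\alpha(z_j)\le Ch^{2m},\qquad\prod_{j=1}^m\frac{\alpha(z_j)}{\Delta(z_j)}\le Ce^{\epsilon m}.
\end{equation}
We will track this orbit with the images of one typical arc. Let $S_j$ be the short geodesic through $z_j$ perpendicular to $F(z_j)$.

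Take $n$ large. By Proposition~\ref{prop:fill}, the $n$-th image of one of the finitely many arcs of $\Gamma$ passes within $Ch^n$ of $z_0$. Let $c:I\to M$ parameterize, as before, a fixed slight prolongation of that arc. We construct $t_0,\dots,t_n\in I$ with $c_{n-j}(t_j)\in S_j$, and write $d_j=\dist(c_{n-j}(t_j),z_j)$. Leaves are tangent to the uniformly continuous field $F$, so a slide of length $O(h^n)$ along the leaf gives $t_0$, with $d_0\le Ch^n$.

Suppose that $t_j$ has been found and that $d_j$ is small. The point $c_{n-j-1}(t_j)$ is within $O(d_j)$ of $z_{j+1}$. Its displacement perpendicular to $F(z_{j+1})$ has size $(\alpha/\Delta)(z_{j+1})\,d_j+O(d_j^2)$. Slide it along its leaf to $S_{j+1}$. The slide has length $O(d_j)$ and changes the perpendicular displacement by $o(d_j)$, uniformly in $j$. This defines $t_{j+1}$, with
\[
d_{j+1}\le e^\epsilon\,\frac{\alpha(z_{j+1})}{\Delta(z_{j+1})}\,d_j .
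\]
By Eq.~\ref{eq:backward}, $d_j\le Ch^ne^{2\epsilon n}\le Cr^ne^{-\epsilon n}$ throughout the construction, so $d_j$ does remain small. By Lemma~\ref{lem:flat}(b), each slide changes the parameter by at most $Ce^{-\epsilon n}$. The total change is $O(ne^{-\epsilon n})$, so no slide reaches an end of $I$, and the construction continues up to $j=n$.

Each slide is shorter than $r^n$. Lemma~\ref{lem:flat}(a) and the H\"older continuity of $\log\alpha$ therefore give, after increasing $\theta$,
\[
u_{n-j}(t_j)=\alpha\big(c_{n-j-1}(t_j)\big)\,u_{n-j-1}(t_j)\le e^{C\theta^n}\alpha(z_{j+1})\,u_{n-j-1}(t_{j+1}).
\]
Multiplying over $j<n$ and using Eq.~\ref{eq:backward}, we obtain $u_n(t_0)\le Ch^{2n}$. For large $n$ this contradicts Lemma~\ref{lem:flat}(b).
\end{proof}

\subsection{Uniform expansion}
We now complete the proof of Theorem~\ref{thm:main}. For every $\epsilon>0$ there is $C$ such that $\alpha_k\ge e^{-\epsilon k}/C$ on $\Lambda$. Indeed, otherwise a limit of empirical measures would give $\log\alpha$ a negative integral, contrary to Lemma~\ref{lem:exponent}. It follows that
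\begin{equation}\label{eq:decay}
\max_\Lambda\ \Delta_k/\alpha_k^{\,i}\quad\text{decays exponentially in $k$, for }i=1,2,3.
\end{equation}
The cases $i=1,2$ say that the action of $D\varphi$ on the quotient $T_\Lambda M/F$ is uniformly contracting and dominated by the action on $F$. Hence $F$ has a continuous invariant complement $E$, which is uniformly contracted and dominated by $F$. By the strong stable manifold theorem \cite{hps}, each $z\in\Lambda$ lies in the interior of a $C^1$ curve $W^{ss}(z)$, tangent to $E(z)$, whose points approach the orbit of $z$ exponentially fast.

Suppose that $F$ is not uniformly expanded. Then some $z\in\Lambda$ has $\alpha_k(z)\le1$ for all $k$, because otherwise the open sets $\{\alpha_k>1\}$ would cover $\Lambda$ and compactness would give uniform expansion. By Lemma~\ref{lem:field}, $W^{ss}(z)$ meets a typical leaf at a point $y$. Since $\log\alpha$ is H\"older continuous, there is $K\in\mathbb N$ with $\alpha_k(y)\le K$ for all $k\ge0$.

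Let $A$ be a typical arc centered at $y$, with arclength coordinate $\xi$ vanishing at $y$. Let $\kappa_k$ be the absolute curvature of $\varphi^kA$ along the orbit of a point of $A$. The normal component of the chain rule for second derivatives gives
\[
\kappa_{k+1}\le\Big(\frac{\Delta}{\alpha^3}\circ\varphi^k\Big)\kappa_k+C .
\]
By \eqref{eq:decay} with $i=3$, these curvatures are uniformly bounded. Thus $\log\alpha$ has uniformly bounded derivative along the arcs $\varphi^kA$, and on $A$ we obtain
\[
|\partial_\xi\log\alpha_k|\le C_2\sum_{j=0}^{k-1}\alpha_j .
\]
For large $n$, induction on $k$ now shows that
\[
\alpha_k\le2K\quad\text{for all }k\le n\quad\text{on the set}\quad|\xi|\le\frac{\log2}{2KC_2\,n}.
\]
So $\{\tau_{2K}>n\}\cap A$ has length at least a constant times $1/n$. Summing over $n$ gives $\int_A\tau_{2K}\,d\xi=\infty$, which contradicts (T3).

Therefore $\Lambda$ is uniformly hyperbolic, with splitting $E\oplus F$. By (T1), it is transitive and contains the local unstable manifolds of a dense set of its points. By continuity, it contains all of them. A compact hyperbolic set that contains its local unstable manifolds is an attractor. This proves Theorem~\ref{thm:main}.\qed

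\section{Scope of the moment test}\label{sec:consequences}
\subsection{Distribution of $|g|$}
The procedure of \cite{scw} fits a power law $|g|^{-t}$ to the probability density of $|g|$. Such a tail makes $g$ unbounded, with finite moments of all orders below $t-1$. For a dissipative surface diffeomorphism, Theorem~\ref{thm:main} therefore forces
\[
t\le\frac32+\frac{2\ell}{\beta}.
\]
If $\beta>4\ell$, there are only two possibilities: $g$ is bounded, or $|g|$ has infinite mean. The regime of finite mean and infinite variance, which \cite{scw} reports for an interval map with a cusp, cannot occur in this class.

\begin{corollary}\label{cor:henon}
Every SRB measure of the H\'enon map \eqref{eq:henon} has $\int|g|^pd\rho=\infty$ for all $p>p_*$. In particular, $g\notin L^1(\rho)$ if $a\le2$ and $|b|\le1/300$, and $g\notin L^{5/2}(\rho)$ if $a=1.4$ and $b=0.3$.
\end{corollary}
\begin{proof}
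The union of the bounded components of $\mathbb R^2\setminus\Lambda$ is an invariant open set of finite area. The map multiplies areas by $|b|<1$, so this set is empty. On the other hand, a hyperbolic attractor in the plane with one-dimensional unstable manifolds has disconnected complement \cite{plykin}. Thus (ii) fails, and so does (i). The two special cases follow from Section~\ref{sec:henon}.
\end{proof}

SRB measures exist for small $b>0$ and a positive-measure set of values $a<2$ \cite{by}. At the classical parameters, the corollary applies to any SRB measure that the map may have.

\subsection{Necessity, and higher-dimensional systems}
The equivalence suggested in \cite{scw} cannot hold without restrictions, in either direction.

First, a particular family can respond smoothly although $g\notin L^1$. Take a H\'enon map and its SRB measure from \cite{by}, with $b\le1/300$. Set $\varphi_\gamma=T_\gamma\circ\varphi\circ T_\gamma^{-1}$ for a smooth family of diffeomorphisms $T_\gamma$ with $T_0$ the identity. Then $\langle J\rangle_\gamma=\int J\circ T_\gamma\,d\rho$ is smooth, while $g\notin L^1(\rho)$ by Corollary~\ref{cor:henon}.

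Second, sufficiency fails in dimension three, even with one positive exponent. Zhang \cite[Theorem~2]{zhang} constructed a smooth partially hyperbolic diffeomorphism of $\mathbb T^3$ with mostly contracting center, a smooth family through it, and a smooth observable whose SRB average is not differentiable at that map. The unstable manifolds of its SRB measure are the one-dimensional strong unstable leaves. These have bounded curvature and contract uniformly in the past, so $g$ is bounded by Eq.~\ref{eq:g}.

\section{Conclusions and future work}\label{sec:conclusions}
For a dissipative surface diffeomorphism, one finite moment of the density gradient, of order above $1/2+2\ell/\beta$, is equivalent to uniform hyperbolicity of the support of the SRB measure. A quantity sampled along typical trajectories thus controls every orbit of the attractor, and guarantees response of all orders. Under strong dissipation, the first moment proposed in \cite{scw} is more than enough.

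Several questions remain. We have not shown that the first moment suffices when $\beta\le4\ell$, and we do not claim that $p_*$ is optimal. Its limit $1/2$ does agree with the noninvertible map $x\mapsto1-2x^2$. That map has density $1/(\pi\sqrt{1-x^2})$, so $g=x/(1-x^2)$ has finite moments exactly for $p<1/2$. Our theorem does not cover the two numerical examples of \cite{scw}, since the onion map is not a diffeomorphism and the Lorenz system is a three-dimensional flow. Finally, the criterion may extend to higher-dimensional maps that contract all two-dimensional areas. This would require a substitute for the surface topology used in Lemma~\ref{lem:parallel} and Proposition~\ref{prop:fill}.

\end{document}
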